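\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pt}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\un}{\mathbf{1}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Sl}{Sl}

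\title{Tensor rectifiability by slicing,\\ and cycles which are not sums of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldman and Merlet proved that a normal rectifiable $G$-flat chain in $\R^{n_1}\times\R^{n_2}$ whose tangent planes split with a fixed type is concentrated on a product of rectifiable sets. We weaken all three hypotheses. The chain need not be rectifiable (the conclusion then concerns its rectifiable part), only the two neighbouring types have to be excluded, and it suffices that almost every $0$-slice of the boundary have finite mass. We also determine which sets of types are rigid, give a necessary and sufficient condition in terms of $1$-slices, and prove a rank theorem for Lipschitz maps into metric spaces. Finally, we answer the question of Goldman and Merlet about sums of products. For every nontrivial group and all the dimensions which they left open, there is a tensor rectifiable cycle which is not a sum of products of cycles with $\sum\M(A_j^1)\M(A_j^2)<\infty$.
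\end{abstract}

\section{Introduction}

We work in $\R^n=\R^{n_1}\times\R^{n_2}$, with projections $\pi_1,\pi_2$, and we consider flat $k$-chains with coefficients in a complete Abelian normed group $G$. The pair $(k_1,k_2)$ is taken in
\[
D_k:=\{(k_1,k_2): 0\le k_1\le n_1,\ 0\le k_2\le n_2,\ k_1+k_2=k\}.
\]
A chain $A$ of finite mass carries the measure $\mu_A(S):=\M(A\restr S)$. The next two notions come from~\cite{GM}.

\begin{definition}
A $k$-plane is \emph{$(k_1,k_2)$-split} if it is the product of a $k_1$-plane of $\R^{n_1}$ and a $k_2$-plane of $\R^{n_2}$. A rectifiable $k$-chain is \emph{$(k_1,k_2)$-rectifiable} if it is concentrated on $\Sigma^1\times\Sigma^2$, where $\Sigma^l\subset\R^{n_l}$ is $k_l$-rectifiable.
\end{definition}

The main theorem of Goldman and Merlet~\cite[Theorem~1.3]{GM} says that a normal rectifiable chain is $(k_1,k_2)$-rectifiable as soon as almost all its tangent planes are $(k_1,k_2)$-split. To state our improvement, we express the hypotheses through slices.

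\begin{definition}
Let $\alpha:=\{1,\dots,n_1\}$. The \emph{type} of $\g\subset\{1,\dots,n\}$ is $(|\g\cap\alpha|,|\g\sm\alpha|)$. It is also the type of the slices $\Sl^w_\g A$ of a chain $A$ by the planes $\{x_\g=w\}$.

If $A$ is a $k$-chain of finite mass, $\Sigma_A$ denotes a $k$-rectifiable Borel set of maximal $\mu_A$-measure, and $A\restr\Sigma_A$ is the \emph{rectifiable part} of $A$. Let $\xi(x)$ be a unit $k$-vector spanning the tangent plane to $\Sigma_A$ at $x$, with components $\xi_\g(x)$, $|\g|=k$. We set
\[
E_{k_1,k_2}:=\{x\in\Sigma_A:\ \xi_\g(x)\ne0\text{ for some $\g$ of type }(k_1,k_2)\}.
\]
\end{definition}

\begin{theorem}\label{thm_main}
Let $A$ be a $k$-chain of finite mass. Assume that
\begin{enumerate}[(a)]
\item almost every $0$-slice of $A$ of type $(k_1+1,k_2-1)$ vanishes;
\item almost every $0$-slice of $\pt A$ of type $(k_1,k_2-1)$ has finite mass.
\end{enumerate}
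Then there is a $k_1$-rectifiable set $\Sigma^1\subset\R^{n_1}$ such that
\[
\mu_A\big(E_{k_1,k_2}\sm(\Sigma^1\times\R^{n_2})\big)=0.
\]
If (a) and (b) also hold for the types $(k_1-1,k_2+1)$ and $(k_1-1,k_2)$ respectively, then $\mu_A(E_{k_1,k_2}\sm(\Sigma^1\times\Sigma^2))=0$ for some $k_2$-rectifiable set $\Sigma^2\subset\R^{n_2}$.
\end{theorem}

For a rectifiable chain, (a) means that the components of $\xi$ of one single type vanish. Condition~(b) holds for normal chains, but it asks for no integrability of the masses of the slices. Neither hypothesis can be dropped (Section~\ref{S_ex}). The first consequence contains the theorem of~\cite{GM}.

\begin{corollary}\label{cor_pure}
Let $A$ be a $k$-chain of finite mass whose $0$-slices of type other than $(k_1,k_2)$ vanish. Assume that almost every $0$-slice of $\pt A$ has finite mass. Then there are $k_l$-rectifiable sets $\Sigma^l\subset\R^{n_l}$ such that $\mu_A(S\sm(\Sigma^1\times\Sigma^2))=0$ for every Borel set $S$ of $\sigma$-finite $\h^k$-measure.
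\end{corollary}

When the type of the splitting depends on the point, rigidity may fail, by~\cite[Example~6]{GM}. We can say exactly when. Call the types $(k_1,k_2)$ and $(k_1+1,k_2-1)$ \emph{neighbours}.

\begin{corollary}\label{cor_types}
Let $G\ne\{0\}$ and $\mathcal K\subset D_k$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every normal rectifiable $k$-chain whose tangent planes are almost everywhere split, with a type in $\mathcal K$, is concentrated on a set $\bigcup_{(k_1,k_2)\in\mathcal K}\Sigma^1_{k_1}\times\Sigma^2_{k_2}$ with $\Sigma^l_{k_l}$ $k_l$-rectifiable.
\item $\mathcal K$ does not contain two neighbours.
\end{enumerate}
\end{corollary}

The motivation of~\cite{GM} was the mixed Hessian $D_{x^1}D_{x^2}u$. Its product structure is obtained in~\cite{GM2} under an energy bound which forces it to be rectifiable. Without such a bound, \cite[Theorem~1.5]{ADHR} gives the rectifiability of its most concentrated part, but no product structure. We obtain the following.

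\begin{corollary}\label{cor_mixed}
Let $n_1,n_2\ge1$ and let $u$ be a distribution on an open subset of $\R^n$ such that $\mu:=D_{x^1}D_{x^2}u$ is a Radon measure. There are $(n_l-1)$-rectifiable sets $\Sigma^l\subset\R^{n_l}$ such that $|\mu|(S\sm(\Sigma^1\times\Sigma^2))=0$ for every Borel set $S$ of $\sigma$-finite $\h^{n-2}$-measure.
\end{corollary}

The method gives two further results. The first one replaces the boundary hypothesis by a condition which is also necessary.

\begin{theorem}\label{thm_slices}
Let $A$ be a rectifiable $k$-chain whose tangent planes are almost everywhere $(k_1,k_2)$-split. Then $A$ is $(k_1,k_2)$-rectifiable if and only if almost every $1$-slice of type $(k_1,k_2-1)$ is concentrated on countably many fibres of $\pi_1$, and almost every $1$-slice of type $(k_1-1,k_2)$ is concentrated on countably many fibres of $\pi_2$.
\end{theorem}

The second one replaces the projections by a Lipschitz map $f:\R^n\to Y$, where $Y$ is any metric space. We embed $f(\R^n)$ isometrically in $\ell^\infty$ and write $f=(f_1,f_2,\dots)$. If $A$ is rectifiable, the $f_j$ are differentiable along $\Sigma_A$ at $\mu_A$-almost every point. The \emph{rank of $f$ along $A$} is the dimension of the span of these tangential differentials.

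\begin{theorem}\label{thm_rank}
Let $A$ be a normal rectifiable $k$-chain and let $f:\R^n\to Y$ be Lipschitz, with rank at most $r$ along $A$, $\mu_A$-almost everywhere. Then $f$ maps $\mu_A$-almost every point of rank $r$ into a fixed countable union of Lipschitz images of $\R^r$.
\end{theorem}

The strongest conclusion that one could hope for in the theorem of~\cite{GM} is that a $(k_1,k_2)$-rectifiable cycle is a sum of products of cycles, with
\begin{equation}\label{question}
A=\sum A_j^1\times A_j^2,\qquad\qquad\sum\M(A_j^1)\M(A_j^2)\le\kappa\,\M(A).
\end{equation}
Goldman and Merlet settle the cases $k_l\in\{0,n_l\}$. In the other cases they show that $\kappa\ge2$ is needed for $G=\Z$, and they ask whether some finite $\kappa$ works \cite[Proposition~6.5 and Remark~6.6]{GM}. The answer is no, even if the factors are allowed to have boundaries. Set
\begin{gather*}
\CC(B,B'):=\M(B)\M(B')+\M(\pt B)\M(B')+\M(B)\M(\pt B'),\\
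\Pi(A):=\inf\Big\{\sum\CC(A_j^1,A_j^2):A=\sum A_j^1\times A_j^2\Big\}.
\end{gather*}
Here $A_j^l$ is a normal $k_l$-chain in $\R^{n_l}$, with coefficients in $\Z$ for $l=1$ and in $G$ for $l=2$, and $\inf\emptyset=\infty$.

\begin{theorem}\label{thm_no}
Let $G\ne\{0\}$ and $1\le k_l\le n_l-1$ for $l=1,2$.
\begin{enumerate}[(i)]
\item For every $\kappa>0$ there is a polyhedral $(k_1,k_2)$-rectifiable cycle $A$ with $\Pi(A)>\kappa\M(A)$.
\item There is a compactly supported $(k_1,k_2)$-rectifiable cycle $A$ of finite mass with $\Pi(A)=\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Outline of the proofs}

\textit{Step 1. Dimension one.} Let $B$ be a normal $1$-chain along which $\pi_1$ does not vary. Cut $B$ by a hyperplane and push the boundary formula forward by $\pi_1$. One finds that the image of the slice is dominated by the image of $\mu_{\pt B}$, which does not depend on the hyperplane and has countably many atoms. After a localization, it follows that the atoms of almost all the slices of $B$ lie in the same countable family of fibres.

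\step{Step 2. Higher dimensions.} We parametrize a piece of $\Sigma_A$ by $\Phi(y,z)$, with $y\in\R^{k_1}$ and $z\in\R^{k_2}$. By Step~1, $\pi_1\circ\Phi$ takes essentially countably many values along almost every coordinate line in the variable $z$. A sampling argument shows that its essential range is covered by countably many of the sets $\pi_1\Phi(\R^{k_1}\times\{z\})$.

\step{The counterexample.} The cycle of Theorem~\ref{thm_no} consists of many nearly parallel sheets which are reconnected at $L$ different pairs of scales. The pattern of reconnection has a small overlap with every product. Hence, at each pair of scales, the factors of a decomposition have to pay an amount comparable to $\M(A)$. A monotonicity property shows that the mass of a factor cannot be used for this purpose at many scales.

\subsubsection*{Further remarks}

\noindent(a) The proof in~\cite{GM} rests on the theory of tensor chains, continued in~\cite{GMc}, and on the set-decomposition theorem of~\cite{GMd}. We use neither. We do borrow from~\cite{GM} the translation of splitting into vanishing of slices, and the use of the half-space formula~\eqref{half}. Controlling the dependence of a slice on the slicing parameter by means of the boundary is a classical idea, see~\cite{AK,W2}.

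\medskip\noindent(b) Theorem~\ref{thm_rank} applies to Lipschitz maps on an open subset of $\R^k$, by taking for $A$ the cubes contained in it. It is then related to the metric implicit function theorems of~\cite{HZ,EGH}. The version in~\cite{EGH} for maps of constant rank $r$ on an open set assumes that $\h^r$ is $\sigma$-finite on the target. Theorem~\ref{thm_rank} shows that this is automatic for the image of a set of full measure.

\medskip\noindent(c) The reconnection rule $c+c'\equiv\sigma\sigma'$ is the finite field version of the non-signalling correlations of Popescu and Rohrlich~\cite{PR}. Its link with point--line incidences is developed in~\cite{BS}, and the incidence bound that we need is the counting argument of~\cite{KST}. The branching at successive scales is modelled on diamond graphs, and the reversal of digits on the van der Corput set.

\subsubsection*{Organization of the paper}
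Section~\ref{S_ex} discusses the hypotheses through examples. Section~\ref{S_chains} collects the facts about flat chains that we use. The two steps above are carried out in Section~\ref{S_core}. Section~\ref{S_main} contains the proofs of the rigidity results and, in its last subsection, that of Theorem~\ref{thm_no}.

\subsubsection*{Conventions and notation}
Rectifiable means countably rectifiable, and rectifiable chains have finite mass. We write $x_\g=(x_i)_{i\in\g}\in\R^\g$ and $\g\sm i$ for $\g\sm\{i\}$. All slices are taken by coordinate planes and are regarded as chains in the ambient space. An $m$-slice is a slice of dimension $m$, and $\Sl_\g A=0$ means that $\Sl^w_\g A=0$ for almost every $w$. A condition on a type which no set $\g$ has is void. The signs $\pm$ depend only on orientation conventions. The rigidity statements are trivial for $k=0$, so we assume $k\ge1$. References to~\cite{GM} follow the numbering of the arXiv version.

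\section{Examples and counterexamples}\label{S_ex}

\noindent\textit{Example 1.} We extend~\cite[Examples~5 and~6]{GM} to all dimensions. Let $\psi$ be a strictly increasing pure jump function on $[0,1]$, and let $C\subset\R\times\R$ be its graph with the jumps filled by vertical segments. This is an arc of finite length. The measure $\h^1\restr C$ is the sum of the length on these segments and of the image of Lebesgue measure by $s\mapsto(s,\psi(s))$. The tangent is horizontal almost everywhere for the latter.

Let $(k_1,k_2)$ and $(k_1+1,k_2-1)$ belong to $D_k$, and let $A$ be the normal rectifiable chain with multiplicity $g\ne0$ on
\[
[0,1]^{k_1}\times C\times[0,1]^{k_2-1}\subset\R^{k_1+1}\times\R^{k_2}\subset\R^{n_1}\times\R^{n_2}.
\]
Its tangent planes are split, with one of these two types. The part of $\mu_A$ of type $(k_1+1,k_2-1)$ is a multiple of the image $\nu$ of Lebesgue measure by $(y,s,z)\mapsto((y,s),(\psi(s),z))$.

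If $\Sigma^1$ is rectifiable of dimension at most $k_1$, then clearly $\nu(\Sigma^1\times\R^{n_2})=0$. If $\Sigma^2$ is rectifiable of dimension at most $k_2-1$, only countably many of the disjoint cubes $\{\psi(s)\}\times[0,1]^{k_2-1}$ meet it in a set of positive $\h^{k_2-1}$-measure, so $\nu(\R^{n_1}\times\Sigma^2)=0$. Thus $\nu$ charges no product $\Sigma^1\times\Sigma^2$ of any type in $D_k$.

After exchanging the factors, this shows that (a) is needed in Theorem~\ref{thm_main}. Deleting the vertical segments shows that (b) is needed. The choice $f=\pi_2$, $r=k_2$ shows that in Theorem~\ref{thm_rank} the points of rank $r-1$ need not be mapped into an $(r-1)$-rectifiable set.

\medskip\noindent\textit{Example 2.} Condition (b) does not imply that the chain is locally normal anywhere. Take squares of side $2^{-m}$ whose centres are dense in $(0,1)^2$. In the $m$-th square choose a checkerboard $X_m$ of perimeter at least $1$, in such a way that no line carries edges of two of them. Let $A=\sum g\lb X_m\rb$ with $g\ne0$. By the Borel--Cantelli lemma, almost every coordinate line meets finitely many squares, so the $0$-slices of $\pt A$ have finite mass. Yet $\pt A$ has infinite mass in every nonempty open subset of $(0,1)^2$.

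\medskip\noindent\textit{Example 3.} The diffuse part of a chain has no product structure, even in an averaged sense. On $\R^2\times\R^2$ let $u=(1-|x^1-x^2|^2)_+$. Then $D_{x^1}D_{x^2}u$ is a Radon measure which charges $E=\{|x^1-x^2|=1\}$. Let $\nu^1,\nu^2$ be finite measures on $\R^2$ without atoms, and let $O(x)$ be the unit circle centred at $x$. Two distinct circles meet in at most two points, so
\[
\int\nu^1(O(y))^2\,d\nu^2(y)=\iint\nu^2\big(O(x)\cap O(x')\big)\,d\nu^1(x)\,d\nu^1(x')=0.
\]
Hence $\nu^1\otimes\nu^2(E)=0$. Therefore $|D_{x^1}D_{x^2}u|$ is not an average of measures which are absolutely continuous with respect to the area on products of curves.

\section{$G$-flat chains}\label{S_chains}

We use the following facts from~\cite{Fleming,W2}; see also the account in~\cite[Section~3]{GM}.

\begin{enumerate}[(F1)]
\item The map $A\mapsto(w\mapsto\Sl^w_\g A)$ is a continuous morphism from $k$-chains to $L^1$ functions on $\R^\g$ with values in $(k-|\g|)$-chains. The slice $\Sl_\g^wA$ is supported in $\{x_\g=w\}$, and $\int\M(\Sl^w_\g A)\,dw\le\M(A)$. Almost everywhere and up to signs, slicing commutes with $\pt$ and with the restriction to a given Borel set, and it can be performed one coordinate at a time \cite[Section~3]{W2}.

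\item A chain whose $0$-slices vanish is zero \cite[Theorem~3.2]{W2}. A chain of finite mass is rectifiable if and only if almost all its $0$-slices are atomic (the main theorem of~\cite{W2}).

\item If $B$ is normal, then for almost every $t$ the chain $B\restr\{x_i>t\}$ is normal and \cite[Proposition~3.6]{GM}
\begin{equation}\label{half}
\pt\big(B\restr\{x_i>t\}\big)=(\pt B)\restr\{x_i>t\}\pm\Sl^t_iB.
\end{equation}

\item The push-forward by a Lipschitz map $f$ is functorial, commutes with $\pt$, and satisfies $\M(f_\#A)\le(\operatorname{Lip}f)^k\M(A)$. It fixes $A$ if $f$ is the identity on a closed set supporting $A$. If $\M(A)<\infty$ and $S$ is a Borel set, then $(f_\#A)\restr S=f_\#(A\restr f^{-1}(S))$. A coordinate projection which keeps the coordinates $x_\g$ commutes with $\Sl_\g$; this is checked on cells and extends by density.

\item A $0$-chain $C$ of finite mass is a $G$-valued measure with total variation $\mu_C$ \cite[Section~2]{W2}. Push-forwards are image measures, and $C(\R^n)=0$ if $C$ is a boundary. We call $x$ an \emph{atom} of $C$ if $C(\{x\})\ne0$.

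\item The product of a normal integer chain $B$ and a normal $G$-chain $B'$ satisfies $\M(B\times B')\le\M(B)\M(B')$ \cite[Section~6]{Fleming}. If $\g$ contains $\dim B$ coordinates of the first factor and $\dim B'$ of the second, the $0$-slices $\Sl_\g(B\times B')$ are almost everywhere, up to sign, the product measures of the corresponding slices of $B$ and $B'$. This follows by polyhedral approximation.
\end{enumerate}

A \emph{Lipschitz graph over $\R^\g$} is the image of a Lipschitz map $\Phi:\R^\g\to\R^n$ with $\Phi(v)_\g=v$. By the inverse function theorem, $\{x\in\Sigma_A:\xi_\g(x)\ne0\}$ is covered by countably many such graphs and an $\h^k$-negligible set. The next lemma is essentially contained in the proof of~\cite[Proposition~3.12]{GM}.

\begin{lemma}\label{lem_graph}
Let $A$ be a $k$-chain of finite mass and let $|\g|=k$.
\begin{enumerate}[(i)]
\item If $A$ is concentrated on a Borel set whose projection on $\R^\g$ is negligible, then $\Sl_\g A=0$. In particular $\mu_A\ll\h^k$.
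\item Let $\Phi(\R^\g)$ be a Lipschitz graph and let $D$ be the set of $v$ such that $\Phi(v)$ is an atom of $\Sl^v_\g A$. Then $D$ is Lebesgue measurable, and $\mu_A(\Phi(V))=0$ for every Borel set $V$ such that $V\cap D$ is negligible.
\item If $\Sl_\g A=0$, then $\xi_\g=0$ $\mu_A$-almost everywhere on $\Sigma_A$. The converse holds if $A$ is rectifiable.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) follows from (F1). If $\h^k(S)=0$, it applies to $A\restr S$ for every $\g$, so $A\restr S=0$ by (F2).

For almost every $v$ we have $\Sl^v_\g(A\restr\Phi(\R^\g))=(\Sl^v_\g A)\restr\{\Phi(v)\}$, so $D$ is measurable. Let $C:=A\restr\Phi(V)$ and $p(x):=x_\g$. Then $\Sl_\g C=0$, so the $0$-slices of the $k$-chain $p_\#C$ in $\R^\g$ vanish, and $p_\#C=0$. As $\Phi\circ p$ is the identity on the graph, $C=\Phi_\#p_\#C=0$. This proves (ii).

The first claim of (iii) follows from (ii) and the covering by graphs. For the converse, the area formula shows that the projection of $\{\xi_\g=0\}$ on $\R^\g$ is negligible, and (i) applies.
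\end{proof}

A plane spanned by $\xi$ is $(k_1,k_2)$-split if and only if $\xi_\g=0$ for all $\g$ of other types. Indeed, this condition makes the plane invariant under the maps $(x^1,x^2)\mapsto(\lambda x^1,x^2)$, $\lambda>0$. So by (iii), the first hypothesis of Corollary~\ref{cor_pure} reduces, for rectifiable chains, to the splitting hypothesis of~\cite{GM}.

\section{From $1$-slices to rectifiable images}\label{S_core}

In this section $f:\R^n\to\ell^\infty$ is Lipschitz and $f^N:=(f_1,\dots,f_N)$. We say that $f$ \emph{collapses} a $1$-chain $B$ of finite mass if $f^N_\#(B\restr S)=0$ for every $N$ and every Borel set $S$.

\begin{lemma}\label{lem_one}
Let $B$ be a normal $1$-chain collapsed by $f$. There is a countable set $Z\subset\ell^\infty$ such that, for every $i$ and almost every $t$, $f$ maps all the atoms of $\Sl^t_iB$ into $Z$.
\end{lemma}

\begin{proof}
Applying (F3) to one face after another, we can move the faces of any box as little as we wish so that the restriction of $B$ to it is normal. Hence the topology of $\R^n$ has a countable basis $\mathcal R$ of open boxes $R$ such that $B\restr R$ is normal. The measures $\nu_R:=\mu_{\pt(B\restr R)}$ are finite, so the set
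\[
Z:=\{c\in\ell^\infty:\ \nu_R(f^{-1}(c))>0\text{ for some }R\in\mathcal R\}
\]
is countable.

Let $C_t:=\Sl^t_iB$. For almost every $t$, the chain $C_t$ has finite mass and, for all $R\in\mathcal R$,
\[
\pt\big(B\restr(R\cap\{x_i>t\})\big)=\big(\pt(B\restr R)\big)\restr\{x_i>t\}\pm C_t\restr R.
\]
Fix such a $t$ and apply $f^N_\#$. The left-hand side becomes $0$. Let $c\in\ell^\infty$ and evaluate the resulting identity of measures at the point $c^N=(c_1,\dots,c_N)$. We get
\[
\big|C_t(R\cap\{f^N=c^N\})\big|\le\nu_R(\{f^N=c^N\}).
\]
These sets decrease to $f^{-1}(c)$ as $N\to\infty$, so
\begin{equation}\label{dom}
\big|C_t(R\cap f^{-1}(c))\big|\le\nu_R(f^{-1}(c)).
\end{equation}
Let $x$ be an atom of $C_t$ and choose $R\ni x$ so small that $\mu_{C_t}(R\sm\{x\})<|C_t(\{x\})|$. For $c=f(x)$ the left-hand side of~\eqref{dom} is positive. Hence $f(x)\in Z$.
\end{proof}

\begin{lemma}\label{lem_sample}
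Let $F$ be a continuous map from $\R^r\times\R^d$ to a metric space, and let $D\subset\R^r\times\R^d$ be a Borel set. Assume that, for each of the $d$ axes of $\R^d$ and almost every line $\Lambda$ parallel to it, there is a countable set which contains $F(v)$ for almost every $v\in D\cap\Lambda$. Then there is a countable set $T\subset\R^d$ such that
\[
F(y,z)\in F(\{y\}\times T)\qquad\text{for almost every }(y,z)\in D.
\]
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write the points as $(w,t)$, where $t$ is the last coordinate. The measure of the set
\[
\{t':\ (w,t')\in D,\ F(w,t')=F(w,t)\}
\]
is a Borel function of $(w,t)$. By hypothesis it is positive almost everywhere in $D$. Let $t_1,t_2,\dots$ be independent Gaussian variables. They almost surely visit any given set of positive measure. By Fubini's theorem, the following two properties hold almost surely.
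\begin{enumerate}[(1)]
\item For almost every $(w,t)\in D$ there is $m$ with $(w,t_m)\in D$ and $F(w,t_m)=F(w,t)$.
\item For every $m$, the map $F(\cdot,t_m)$ and the set $\{w:(w,t_m)\in D\}$ satisfy the hypothesis with $d-1$ in place of $d$.
\end{enumerate}
Fix such a sequence. The induction hypothesis gives countable sets $T_m\subset\R^{d-1}$, with negligible exceptional sets $N_m\subset\R^r\times\R^{d-1}$. Since $\bigcup N_m\times\R$ is negligible, the set $T:=\bigcup T_m\times\{t_m\}$ has the required property.
\end{proof}

\begin{proposition}\label{prop_core}
Let $A$ be a $k$-chain of finite mass, let $\delta\subset\g$ with $|\g|=k$, and set $r:=k-|\delta|$. Assume that, for every $i\in\delta$ and almost every $w\in\R^{\g\sm i}$, the $1$-chain $\Sl^w_{\g\sm i}A$ has one of the following properties:
\begin{enumerate}[(i)]
\item it is normal and collapsed by $f$;
\item it is concentrated on countably many fibres of $f$.
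\end{enumerate}
Then $f$ maps $\mu_A$-almost every point of $\{x\in\Sigma_A:\xi_\g(x)\ne0\}$ into a countable union of Lipschitz images of $\R^r$, all contained in $f(\R^n)$.
\end{proposition}

\begin{proof}
It suffices to prove the conclusion for $\mu_A$-almost every point of a Lipschitz graph $\Phi(\R^\g)$. Let $D$ be as in Lemma~\ref{lem_graph}(ii). After removing a negligible set, $D$ is a Borel set. Set $F:=f\circ\Phi$, defined on $\R^\g=\R^{\g\sm\delta}\times\R^\delta$.

Let $i\in\delta$. By iterated slicing, for almost every $w$ and almost every $t$ with $(w,t)\in D$, the point $\Phi(w,t)$ is an atom of $\Sl^t_i\Sl^w_{\g\sm i}A$. Hence $F(w,t)$ belongs, for almost every such $t$, to a countable set which depends only on $w$. This follows from Lemma~\ref{lem_one} in case (i), and from (F1) in case (ii).

Lemma~\ref{lem_sample} now gives a countable set $T\subset\R^\delta$ and a Borel set $D'\subset D$ of full measure in $D$ such that
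\[
f(\Phi(D'))\subset\bigcup_{z\in T}F(\R^{\g\sm\delta}\times\{z\}).
\]
Finally $\mu_A(\Phi(\R^\g\sm D'))=0$ by Lemma~\ref{lem_graph}(ii).
\end{proof}

\section{Proofs of the main results and of the failure of product decompositions}\label{S_main}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\g$ have type $(k_1,k_2)$, and set $\delta:=\g\sm\alpha$ and $f:=\pi_1$, with $\R^{n_1}\subset\ell^\infty$. Let $i\in\delta$, so that $\g\sm i$ has type $(k_1,k_2-1)$. For almost every $w$, the chain $B:=\Sl^w_{\g\sm i}A$ has finite mass, and $\pt B=\pm\Sl^w_{\g\sm i}\pt A$ has finite mass by (b).

Moreover, for almost every $w$ we have $\Sl_jB=0$ for all $j\in\alpha$. If $j\in\g$, this holds because $x_j$ is constant on the support of $B$. If $j\notin\g$, it follows from (a), since $(\g\sm i)\cup\{j\}$ has type $(k_1+1,k_2-1)$. Let $S$ be a Borel set. By (F1) and (F4), all the $0$-slices of the $1$-chain $\pi_{1\#}(B\restr S)$ vanish, so this chain is zero by (F2). Thus $\pi_1$ collapses $B$.

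Proposition~\ref{prop_core} applies with $r=k_1$. Taking the union over the sets $\g$ of type $(k_1,k_2)$, we obtain $\Sigma^1$. The last assertion follows by exchanging the two factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_pure}]
By Lemma~\ref{lem_graph}(iii), $\mu_A(\Sigma_A\sm E_{k_1,k_2})=0$. So Theorem~\ref{thm_main} gives the conclusion for $S=\Sigma_A$. If $\h^k\restr S$ is $\sigma$-finite, almost every coordinate plane of codimension $k$ meets $S$ in a countable set \cite[2.10.25]{Federer}. By (F2) the chain $A\restr S$ is rectifiable, and $\mu_A(S\sm\Sigma_A)=0$ by the maximality of $\Sigma_A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_types}]
Example~1 shows that (i) implies (ii). Assume (ii), and let $A$ be a chain as in (i) and $(k_1,k_2)\in\mathcal K$. The components of $\xi$ of the two neighbouring types vanish almost everywhere, hence so do the corresponding slices, by Lemma~\ref{lem_graph}(iii). Theorem~\ref{thm_main} applies to each element of $\mathcal K$, and the sets $E_{k_1,k_2}$ cover $\mu_A$-almost all of $\R^n$.
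\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_mixed}]
Let $U$ be the $n$-current defined by $u$. Write $\pt=\pt_1+\pt_2$, where $\pt_l$ contains the derivatives in $x^l$. The $(n-2)$-current $T:=\pt_1\pt_2U$ is a cycle. Its components of type $(n_1-1,n_2-1)$ are, up to sign, the entries of $\mu$, and the others vanish. If $\varphi$ is a test function, $\varphi T$ is a compactly supported normal current, hence a normal real chain \cite[4.1.23]{Federer}. Its mass measure is equivalent to $|\varphi||\mu|$, and its $0$-slices of type other than $(n_1-1,n_2-1)$ vanish \cite[4.3.2]{Federer}. We apply Corollary~\ref{cor_pure} to countably many such chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_slices}]
The condition is sufficient by case (ii) of Proposition~\ref{prop_core}. We use it for each $\g$ of type $(k_1,k_2)$, first with $f=\pi_1$, $\delta=\g\sm\alpha$ and then with $f=\pi_2$, $\delta=\g\cap\alpha$. It is necessary because almost every coordinate plane of codimension $k_l$ in $\R^{n_l}$ meets $\Sigma^l$ in a countable set.
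\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rank}]
The set of points of rank $r$ is the countable union of the sets $E_\phi$ on which the tangential differentials of an $r$-tuple $\phi=(f_{j_1},\dots,f_{j_r})$ are independent. Fix $\phi$. The bi-Lipschitz embedding $\Psi(x):=(\phi(x),x)$ maps $A$ to a normal rectifiable chain. By (F4), $\mu_{\Psi_\#A}$ has the same negligible sets as the image of $\mu_A$. Replacing $A$ by $\Psi_\#A$ and $f$ by $(y,x)\mapsto f(x)$, we may assume that $\phi=(x_1,\dots,x_r)$ on $\Sigma_A$.

At almost every point of $E_\phi$ we then have $\xi_\g\ne0$ for some $\g\supset\{1,\dots,r\}$. Fix such a set $\g$, let $\delta:=\g\sm\{1,\dots,r\}$, and let $i\in\delta$. For every $j$, the tangential differentials of $x_1,\dots,x_r,f_j$ are dependent $\mu_A$-almost everywhere. Hence $A$ is concentrated on a $\sigma$-compact set $K\subset\Sigma_A$ on which all the maps $(x_{\g\sm i},f_j):\R^n\to\R^k$ have zero tangential Jacobian. By the area formula, their images of $K$ are negligible.

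Set $K_w:=K\cap\{x_{\g\sm i}=w\}$. By Fubini's theorem, for almost every $w$, all the sets $f_j(K_w)\subset\R$ are negligible. Also, for almost every $w$, the chain $B:=\Sl^w_{\g\sm i}A$ is normal and concentrated on $K_w$. If $S$ is a Borel set, $f^N_\#(B\restr S)$ is concentrated on $f^N(K_w)$, whose projections on the axes are negligible. This chain vanishes by Lemma~\ref{lem_graph}(i) and (F2). So $f$ collapses $B$, and Proposition~\ref{prop_core} concludes the proof.
\end{proof}

\subsection{Cycles which are not sums of products}

We assume $1\le k_l\le n_l-1$ and we fix $g\in G\sm\{0\}$.

\begin{proposition}\label{prop_no}
Let $Q\ge5$ be a prime and let $L:=\lfloor\sqrt Q\rfloor$. There is a polyhedral $(k_1,k_2)$-rectifiable cycle $A_Q\ne0$, supported in $[0,1]^n$, such that
\[
\M(A_Q)\le52\,k_1k_2\,|g|Q^L,
\]
and such that every chain $A$ of finite mass which coincides with $A_Q$ on $\{0<x_1<1\}$ satisfies
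\[
\Pi(A)\ge\frac L8\,|g|Q^L.
\]
\end{proposition}

\begin{proof}
We denote the first $k_1+1$ coordinates of $\R^{n_1}$ by $(s,a,z)\in\R\times\R\times\R^{k_1-1}$, and the first $k_2+1$ coordinates of $\R^{n_2}$ by $(s',a',z')$. Primes always refer to the second factor.

\step{Step 1. Construction.} We use the scales
\[
\ell_i:=Q^{-4i},\qquad h_i:=Q^{-4i-2},\qquad\lambda_i:=Q\ell_i,
\]
so that $\lambda_i=h_{i-1}/Q$ and $Qh_i=\ell_i/Q$. Let $W:=\{0,\dots,Q-1\}$, and let $\sigma_i(s)\in W$ be the residue of $\lfloor s/\ell_i\rfloor$ modulo $Q$. For a word $\om\in W^i$, $0\le i\le L$, set
\[
p_\om:=\sum_{m\le i}\om_mh_m\in h_i\Z,\qquad K_\om:=[p_\om,p_\om+Qh_{i+1}].
\]
The interval $K_\om$ contains $p_{\tilde\om}$ for every extension $\tilde\om$ of $\om$. Distinct words of the same length give distinct points.

For $s,s'\in(0,1)$, let $S(s,s')$ be the set of pairs $(\om,\om')\in W^L\times W^L$ such that
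\begin{equation}\label{rule}
\om_i+\om'_{L+1-i}\equiv\sigma_i(s)\,\sigma_{L+1-i}(s')\pmod Q\qquad\text{for }1\le i\le L.
\end{equation}
This is the graph of a bijection of $W^L$. For other values of $(s,s')$ we set $S(s,s'):=\emptyset$. Let $\un_\om$ be the indicator function of $(p_\om,1)$, and define
\[
u(s,a,s',a'):=\sum_{(\om,\om')\in S(s,s')}\un_\om(a)\,\un_{\om'}(a'),\qquad
\tilde u:=u\,\un_{(0,1)^{k_1-1}}(z)\,\un_{(0,1)^{k_2-1}}(z').
\]
Almost everywhere, $\tilde u$ is a finite sum $\sum c_{RR'}\un_R\otimes\un_{R'}$ with integer coefficients, where $R\subset\R^{k_1+1}$ and $R'\subset\R^{k_2+1}$ are cubes of the grids of step $h_L$. We set
\[
A_Q:=\sum c_{RR'}\,\pt\lb R\rb\times\big(g\,\pt\lb R'\rb\big).
\]
This is a polyhedral $(k_1,k_2)$-rectifiable cycle. For almost every $(s,z,s',z')$ in the unit cube, its $0$-slice, read in the variables $(a,a')$, is
\begin{equation}\label{slice}
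\pm g\sum_{(\om,\om')\in S(s,s')}(\delta_{p_\om}-\delta_1)\otimes(\delta_{p_{\om'}}-\delta_1).
\end{equation}
In particular $A_Q\ne0$.

\step{Step 2. The mass.} Let $\|\cdot\|$ denote total variation. The multiplicities of $A_Q$ are $\pm g$ times the mixed second differences of $\tilde u$. So $\M(A_Q)\le|g|\sum\|\pt_q\pt_{q'}\tilde u\|$, where $q$ runs over the coordinates of $\R^{k_1+1}$ and $q'$ over those of $\R^{k_2+1}$. If $q$ is one of the coordinates $z$, then
\[
\|\pt_q\pt_{q'}\tilde u\|=2\|\pt_{q'}\tilde u\|\le\|\pt_a\pt_{q'}\tilde u\|,
\]
because $\tilde u$ is supported in $\{0\le a\le1\}$. The same holds in the second factor. It is therefore enough to prove
\begin{equation}\label{four}
\|\pt_a\pt_{a'}u\|\le4Q^L,\qquad\|\pt_s\pt_{a'}u\|,\ \|\pt_a\pt_{s'}u\|\le6Q^L,\qquad\|\pt_s\pt_{s'}u\|\le36Q^L.
\end{equation}
The first bound is clear.

In the variable $s$, the function $u$ jumps only at points $s_0\in[0,1]\cap\ell_L\Z$. The \emph{level} of $s_0$ is the least $i\ge0$ with $s_0\in\ell_i\Z$. Set $d(s_0):=1$ if the level is $0$, and $d(s_0):=Qh_i$ if it is $i\ge1$. There are two points of level $0$ and at most $1/\ell_i$ points of level $i\ge1$, so
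\[
\sum_{s_0}d(s_0)\le2+L/Q\le3.
\]
By~\eqref{rule} we have the following property, and its counterpart in the second factor.
\begin{enumerate}[($*$)]
\item When $s$ crosses a point of level $i\ge1$, with $s'$ and $\om'$ fixed, the first $i-1$ letters of the word $\om$ matched with $\om'$ do not change.
\end{enumerate}
Consequently the jump of $u$ at $s_0$ has the form $\sum_{\om'}\eta_{\om'}(a)\un_{\om'}(a')$ with $\|\eta_{\om'}\|_{L^1}\le d(s_0)$. Hence $\|\pt_s\pt_{a'}u\|\le2Q^L\sum d(s_0)\le6Q^L$. The bound on $\pt_a\pt_{s'}u$ is symmetric.

The second difference of $u$ at a pair $(s_0,s_0')$ is
\[
v=\sum_{\om,\om'}m(\om,\om')\,\un_\om\otimes\un_{\om'},
\]
where $m$ is the alternating sum of the indicator functions of the four sets $S(s_0^\pm,s_0'^\pm)$. Thus $\sum|m|\le4Q^L$. Suppose that $s_0$ has level $i\ge1$, and let $\hat\om$ denote the word formed by the first $i-1$ letters of $\om$. By ($*$), the sum of $m(\om,\om')$ over the words $\om$ with a given $\hat\om$ vanishes for each $\om'$. So we may replace $\un_\om$ by $\un_\om-\un_{\hat\om}$ in $v$, and this function has $L^1$ norm at most $d(s_0)$. If the level is $0$, then already $\|\un_\om\|_{L^1}\le d(s_0)$. Doing the same in the second factor, we get $\|v\|_{L^1}\le4Q^Ld(s_0)d(s_0')$. Summing over $(s_0,s_0')$ completes the proof of~\eqref{four}.

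\step{Step 3. Reduction to planar factors.} Let $A=\sum A_j^1\times A_j^2$ coincide with $A_Q$ on $\{0<x_1<1\}$, with $\sum\CC(A_j^1,A_j^2)<\infty$. The series converges in mass, so it can be sliced term by term. Slice $A_j^1$ at $z$ and project the result on the $(s,a)$-plane. For almost every $z$ this gives a normal $1$-chain $B_j$. Define $B_j'$ in the same way from $A_j^2$ and $z'$. By (F1) and (F4), the integral of
\[
\Lambda:=\sum_j\CC(B_j,B_j')
\]
with respect to $(z,z')$ is at most $\sum\CC(A_j^1,A_j^2)$. So it suffices to prove that $\Lambda\ge L|g|Q^L/8$ for almost every $(z,z')$ in the unit cube. We fix such a pair.

For a normal $1$-chain $B$ in the $(s,a)$-plane and an interval $I$, let $F(s,I)$ be the value on $\{s\}\times I$ of the slice of $B$ at abscissa $s$. We write $F_j,F_j'$ for the functions attached to $B_j,B_j'$. By (F6) and~\eqref{slice}, for almost every $(s,s')\in(0,1)^2$,
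\begin{equation}\label{cover}
|g|\le\sum_j|F_j(s,I)|\,|F'_j(s',I')|
\end{equation}
whenever $I,I'\subset(-\infty,1)$ and $I\times I'$ contains exactly one point $(p_\om,p_{\om'})$ with $(\om,\om')\in S(s,s')$.

\step{Step 4. The defect of a factor at one scale.} For $\tau\in(0,h_0)$ and $0\le i\le L$, let $\PP_i$ be the partition of $\R$ into the intervals $\tau+h_i(m,m+1]$, $m\in\Z$. Each $\PP_i$ refines $\PP_{i-1}$. We call $\tau$ \emph{good} if, for $0\le i\le L$, its residue modulo $h_i$ lies outside $[0,Qh_{i+1}]$. The proportion of good values is at least $1-(L+1)Q^{-3}\ge1/2$.

Fix a good $\tau$. For $\om\in W^i$, the interval $K_\om$ is contained in some $I_\om\in\PP_i$. The $I_\om$ with $\om\in W^i$ are distinct and lie in $(-\infty,1)$. We have $I_{\om c}\subset I_\om$ for $c\in W$. For $\tilde\om\in W^L$, we have $p_{\tilde\om}\in I_\om$ if and only if $\tilde\om$ extends $\om$.

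Let $B$ be one of the chains $B_j,B_j'$, and let $\nu_a$ be the mass measure of its slice at height $a$. By the triangle inequality, the numbers
\[
m_i:=\int_\R\sum_{I\in\PP_i}|F(s,I)|\,ds\qquad\text{satisfy}\qquad m_0\le m_1\le\dots\le m_L\le\M(B).
\]
Next let $I=(a_0,a_1]\in\PP_{i-1}$ and $B_I:=B\restr(\R\times I)$. We discard a negligible set of values of $\tau$, so that (F3) applies at all the heights $a\in\tau+h_L\Z$. Then $\pt B_I$ is the sum of $(\pt B)\restr(\R\times I)$ and, up to signs, of the slices at heights $a_0$ and $a_1$. By~\eqref{half} and (F5), $F(s,I)=\pm(\pt B_I)((s,\infty)\times\R)$ for almost every $s$. Hence, for every interval $J$,
\begin{equation}\label{osc}
\operatorname*{ess\,osc}_{s\in J}|F(s,I)|\le\mu_{\pt B}(J\times I)+\nu_{a_0}(J\times\R)+\nu_{a_1}(J\times\R).
\end{equation}

For $1\le i\le L$, a \emph{block of level $i$} is a pair $b=(J,\om)$, where $J=\lambda_i(m,m+1)\subset(0,1)$ with $m\in\Z$, and $\om\in W^{i-1}$. There are $Q^{i-2}/\ell_i$ such blocks. We set
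\[
\Theta(s):=\sum_{I\in\PP_i,\ I\subset I_\om}|F(s,I)|,\qquad\theta:=\operatorname*{ess\,inf}_{s\in J}|F(s,I_\om)|,
\]
so that $\Theta\ge|F(\cdot,I_\om)|\ge\theta$ almost everywhere on $J$. The \emph{mass} and the \emph{defect} of $B$ in the block are
\[
M_b:=\int_J\Theta\,ds,\qquad\qquad e_b:=\int_J(\Theta-\theta)\,ds.
\]
We write $\Theta-\theta=(\Theta-|F(\cdot,I_\om)|)+(|F(\cdot,I_\om)|-\theta)$ and use~\eqref{osc} for the second term. Summing over the blocks of level $i$ gives
\begin{equation}\label{sumb}
\sum_bM_b\le\M(B),\qquad\sum_be_b\le m_i-m_{i-1}+\lambda_i\M(\pt B)+\rho_i(B),
\end{equation}
where
\[
\rho_i(B):=2\lambda_i\sum_{a\in\tau+h_{i-1}\Z}\nu_a(\R^2).
\]
By (F1), the mean of $\rho_i(B)$ over $\tau\in(0,h_0)$ is at most $2\lambda_i\M(B)/h_{i-1}=2\M(B)/Q$.

\step{Step 5. The incidence estimate.} Let $i+i'=L+1$, and let $b=(J,\om)$ and $b'=(J',\om')$ be blocks of levels $i$ and $i'$. The interval $J$ consists of $Q$ intervals $J_\sigma$ of length $\ell_i$, $\sigma\in W$, with $\sigma_i=\sigma$ on $J_\sigma$. For the chain $B=B_j$ we define two functions on $W^2$:
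\[
X(\sigma,c):=\int_{J_\sigma}|F(s,I_{\om c})|\,ds,\qquad\qquad\hat X:=\min(X,\ell_i\theta).
\]
Clearly $\|X\|_1\le M_b$ and $\|\hat X\|_\infty\le\ell_i\theta\le M_b/Q$. For each $\sigma$,
\[
\sum_c\big(X(\sigma,c)-\ell_i\theta\big)_+\le\Big(\sum_cX(\sigma,c)-\ell_i\theta\Big)_+\le\int_{J_\sigma}(\Theta-\theta)\,ds.
\]
Therefore
\begin{equation}\label{trunc}
\|X-\hat X\|_1\le e_b,\qquad\qquad\|\hat X\|_2^2\le M_b^2/Q.
\end{equation}
We define $X',\hat X'$ in the same way from $B_j'$ and $b'$.

For $x=(\sigma,c)$ and $x'=(\sigma',c')$ in $W^2$, write $x\sim x'$ if $c+c'\equiv\sigma\sigma'$ modulo $Q$. Each point has $Q$ neighbours for this relation. Since $Q$ is prime, two distinct points have at most one common neighbour. Expanding the square, we find
\[
\sum_{x'}\Big(\sum_{x\sim x'}\hat X(x)\Big)^2\le Q\|\hat X\|_2^2+\|\hat X\|_1^2\le2M_b^2.
\]
By the Cauchy--Schwarz inequality and~\eqref{trunc},
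\begin{equation}\label{inc}
\sum_{x\sim x'}X(x)X'(x')\le\sqrt{2/Q}\,M_bM'_{b'}+e_bM'_{b'}+M_be'_{b'}.
\end{equation}

On the other hand, let $(\sigma,c)\sim(\sigma',c')$, $s\in J_\sigma$ and $s'\in J'_{\sigma'}$. Then exactly one pair in $S(s,s')$ extends $(\om c,\om'c')$. Indeed, the $i$-th equation of~\eqref{rule} is satisfied, the equations of index larger than $i$ determine the missing letters of the first word, and those of index smaller than $i$ determine the missing letters of the second. So~\eqref{cover} holds with $I=I_{\om c}$ and $I'=I_{\om'c'}$. We integrate it over $J_\sigma\times J'_{\sigma'}$ and sum over the $Q^3$ related pairs. Restoring the index $j$, we obtain
\begin{equation}\label{block}
|g|\,Q^3\ell_i\ell_{i'}\le\sum_j\sum_{x\sim x'}X_j(x)X_j'(x').
\end{equation}

\step{Step 6. Summation over the scales.} There are $Q^{L-3}/(\ell_i\ell_{i'})$ pairs of blocks of levels $(i,i')$. We insert~\eqref{inc} in~\eqref{block}, sum over these pairs using~\eqref{sumb}, and then sum over $i=1,\dots,L$. The increments $m_i-m_{i-1}$ of each factor add up to at most its mass. Since also $\sum\lambda_i\le1$ and $L\sqrt{2/Q}\le\sqrt2$, we get, for almost every good $\tau$,
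\[
L|g|Q^L\le(2+\sqrt2)\Lambda+\sum_j\sum_{i=1}^L\big(\rho_i(B_j)\M(B'_j)+\M(B_j)\rho_i(B'_j)\big).
\]
The last sum is nonnegative and its mean over $\tau\in(0,h_0)$ is at most $4L\Lambda/Q\le2\Lambda$. Its mean over the good values is therefore at most $4\Lambda$. We conclude that $L|g|Q^L\le8\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_no}]
By Proposition~\ref{prop_no}, $\Pi(A_Q)\ge L\,\M(A_Q)/(416k_1k_2)$, and $L\to\infty$ with $Q$. This proves (i).

For (ii), choose primes $Q_m$, $m\ge1$, so large that $L_m\ge4^m$ and that the number $r_m>0$ defined by $r_m^k|g|Q_m^{L_m}=2^{-m}$ is at most $2^{-m}$. Let $H_m(x):=r_mx+2^{1-m}e_1$ and
\[
A:=\sum_mH_{m\#}A_{Q_m}.
\]
The series converges in mass, and $A$ is a compactly supported $(k_1,k_2)$-rectifiable cycle. The terms lie in disjoint slabs, so $(H_m^{-1})_\#A$ coincides with $A_{Q_m}$ on $\{0<x_1<1\}$. The map $H_m^{-1}$ is a product of homotheties and it multiplies $\CC$ by at most $r_m^{-k}$. Hence
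\[
\Pi(A)\ge r_m^k\,\frac{L_m}8\,|g|Q_m^{L_m}\ge\frac{2^m}8\qquad\text{for every }m.\qedhere
\]
\end{proof}

\begin{remark}
The coefficients of the factors enter the proof only through the inequality $|\theta\theta'|\le|\theta||\theta'|$, in~\eqref{cover} and in (F6). So for $G=\Z$ the conclusion is unchanged if both factors are allowed to be real normal currents. The cycle $A_Q$ lives on a grid with $N=Q^{4L+2}$ steps per side. On such grids, the best constant $\kappa$ in~\eqref{question} is thus at least of order $\log N/\log\log N$. We do not know its exact order of growth.
\end{remark}

\end{document}
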